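\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calT}{{\mathcal T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Missing Distances in Even Dimensions]{Large Sets with Missing Distances \\ in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nondegenerate quadratic form on $\F_q^d$, with $q$ odd, assigns a distance in $\F_q$ to each pair of points.
The argument of Iosevich and Rudnev shows that any $2q^{(d+1)/2}$ points determine all distances.
The exponent is known to be optimal when $d$ is odd, but for even $d$ the known examples reach only $d/2+1/3$.
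We close this gap for the class of all nondegenerate forms.
For every even $d$ and every odd square $q$, we construct $q^{(d+1)/2}$ points whose distances under the elliptic form omit exactly one cyclotomic class of index $2(\sqrt{q}+1)$.
This determines the independence and chromatic numbers of the corresponding finite Euclidean graphs to within a factor of two.
We also show that no other subspace over a large subfield is this large and omits a distance.
For the sum of squares we obtain a power saving for such subspaces; the optimal exponent for arbitrary sets under that particular form remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic forms and distances}

Throughout, $q$ is an odd prime power and $\eta$ is the quadratic character of $\F_q$.
The letter $Q$ stands for a nondegenerate quadratic form on $\F_q^d$, and $B$ for the symmetric bilinear form with $B(x,x)=Q(x)$.
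A subspace is {\it totally isotropic} if $Q$ vanishes on it.
When $d$ is even, the {\it type} of $Q$ is
\[
\epsilon(Q)=\eta\big((-1)^{d/2}\det B\big).
\]
It determines $Q$ up to isometry.
The form is {\it hyperbolic} if its type is $1$ and {\it elliptic} if its type is $-1$.
In the plane, the elliptic form is the one for which distinct points are never at distance zero.
Both types occur as restrictions of $x_1^2+\cdots+x_{d+1}^2$ to hyperplanes of $\F_q^{d+1}$.

The {\it distance set} of a nonempty set $E\subseteq\F_q^d$ is
\[
\Delta(E)=\{Q(x-y): x,y\in E\}.
\]
We say that $E$ {\it misses} $t$ if $t\notin\Delta(E)$; such a $t$ is necessarily nonzero.
Let $\alpha(Q)$ be the largest size of a set that misses some distance.
The {\it threshold exponent} in dimension $d$ is
\[
\gamma(d)=\limsup_{q\to\infty}\ \max_Q \frac{\log\alpha(Q)}{\log q},
\]
where the maximum is over the nondegenerate forms on $\F_q^d$.

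\subsection{The threshold problem}

Iosevich and Rudnev \cite{IR} introduced the finite field version of the Erd\H{o}s--Falconer distance problem and proved that $\alpha(Q)=O(q^{(d+1)/2})$ for the sum of squares.
Their proof applies to every nondegenerate form, so $\gamma(d)\leq(d+1)/2$.
Hart, Iosevich, Koh, and Rudnev \cite[Theorem 2.7]{HIKR} showed that equality holds for odd $d$.

Even dimensions have been harder.
Iosevich and Senger \cite[Section 6]{IS} reported that they could find no example in even dimensions showing that the underlying counting estimate is sharp for spheres, and they gave one for paraboloids instead.
Murphy and Petridis \cite{MP} found, for infinitely many $q$, planar sets of size $q^{4/3}$ that miss a distance for the sum of squares.
Adjoining a hyperbolic plane multiplies the size of an example by $q$, and so
\begin{equation}\label{eq:gap}
\frac d2+\frac13\ \leq\ \gamma(d)\ \leq\ \frac d2+\frac12 \qquad\text{for even $d$.}
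\end{equation}
We know of no earlier improvement of either bound.

Asking only for a positive proportion of the distances is a different problem, in which smaller exponents suffice; see \cite{CEHIK} and the recent paper \cite{PSX}.

\subsection{Finite Euclidean graphs}

For $t\in\F_q^*$, the {\it finite Euclidean graph} $\Gamma(Q,t)$ has vertex set $\F_q^d$, with $x$ and $y$ adjacent when $Q(x-y)=t$.
Medrano, Myers, Stark, and Terras \cite{MMST} studied these graphs for the sum of squares, and Bannai, Shimabukuro, and Tanaka \cite{BST} studied them for general forms.
The independent sets of $\Gamma(Q,t)$ are the sets that miss $t$.
In this language, the Iosevich--Rudnev theorem is the eigenvalue bound for the independence number.

\subsection{Slabs}\label{sec:slabs}

Suppose that $d$ is even, $q=R^2$, and $Q$ is elliptic.
Let $U$ be a maximal totally isotropic subspace of $\F_q^d$, and let $e\in U^\perp$ satisfy $Q(e)\neq0$.
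The {\it slab} determined by $U$ and $e$ is the $\F_R$-subspace
\[
W(U,e)=\{x\in U^\perp: B(x,e)\in Q(e)\F_R\}.
\]
For $d=2$, it is a union of $R$ parallel lines.

A {\it cyclotomic class of index $n$} is a coset of the subgroup of index $n$ in $\F_q^*$.
We write $N_R$ for the set of nonsquares of the field $\F_R$.
The sets $cN_R$ with $c\in\F_q^*$ are the cyclotomic classes of index $2(R+1)$.

\subsection{Results}

Our first theorem closes the gap in \eqref{eq:gap}.

\begin{theorem}\label{thm:sharp}
Let $d$ be even, let $q$ be the square of an odd prime power, let $Q$ be an elliptic form on $\F_q^d$, and let $t\in\F_q^*$.
Then some slab has $q^{(d+1)/2}$ points and misses $t$.
Moreover,
\[
q^{(d+1)/2}\leq\alpha(Q)<2q^{(d+1)/2},
\]
and the chromatic number of $\Gamma(Q,t)$ satisfies
\[
\tfrac12q^{(d-1)/2}<\chi(\Gamma(Q,t))\leq q^{(d-1)/2}.
\]
In particular, $\gamma(d)=(d+1)/2$ for every even $d$.
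\end{theorem}

Slabs, like the sets of Murphy and Petridis, are subspaces over a subfield.
Our second theorem shows that, among subspaces over large subfields, only slabs reach the threshold.

\begin{theorem}\label{thm:rigid}
Let $d$ be even, let $q=r^m$ for an odd prime power $r$, and let $Q$ be a nondegenerate form on $\F_q^d$.
Let $W$ be an $\F_r$-subspace of $\F_q^d$ that misses a distance.
\begin{enumerate}
\item[(i)] If $Q$ is hyperbolic or $m$ is odd, then $|W|\leq3\cdot2^m\,r^{-1/2}\,q^{(d+1)/2}$.
\item[(ii)] If $r\geq81\cdot4^m$ and $|W|\geq q^{(d+1)/2}$, then $m$ is even, $Q$ is elliptic, and $W$ is a slab.
\end{enumerate}
\end{theorem}

These results do not settle the threshold problem for the single form $x_1^2+\cdots+x_d^2$.
That form is hyperbolic whenever $q$ is a square, so Theorem \ref{thm:sharp} does not apply to it.
It always falls under Theorem \ref{thm:rigid}(i).
Thus, if $(d+1)/2$ is also its optimal exponent, subspaces over subfields of bounded index cannot show this.

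\subsection{Examples}

Write $\F_9=\F_3(i)$ with $i^2=-1$.
The element $1+i$ has order $8$, so $Q(x,y)=x^2-(1+i)y^2$ is elliptic.
The slab $\F_3\times\F_9$ has $27$ points and determines every distance except $-1$.
Its three cosets properly color the $81$ vertices of $\Gamma(Q,-1)$.

For comparison, here is the example of \cite{MP} in different coordinates.
Let $\F_q=\F_r(\theta)$ have degree $3$ over $\F_r$, let $Q(x,y)=xy$, and let $V=\F_r+\F_r\theta$.
Then $V\times V$ misses $g(\theta)$ for every irreducible quadratic $g\in\F_r[X]$.
It has $r^4=r^{-1/2}q^{3/2}$ points, so the power of $r$ in Theorem \ref{thm:rigid}(i) is optimal for $m=3$.

\subsection{Organization of this paper}

Section \ref{sec:prelim} collects standard facts about quadratic forms and exponential sums.
Section \ref{sec:threshold} computes the distance set of a slab and proves Theorem \ref{thm:sharp}.
Section \ref{sec:subspaces} estimates averages of Kloosterman sums over subfields and deduces Theorem \ref{thm:rigid}.

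\section{Preliminaries}\label{sec:prelim}

From now on $d$ is even, and we abbreviate $\epsilon(Q)$ to $\epsilon$.
Everything in this section is classical.

\subsection{Quadratic forms}

We use the following facts about forms over finite fields of odd order; see \cite[Chapter 6]{LN} and \cite[Chapter 11]{Taylor}.
A form of rank at least $2$ represents every nonzero element of the field.
The maximal totally isotropic subspaces of an elliptic form in $d$ variables have dimension $d/2-1$.
If $U$ is one of them, then $U^\perp/U$ is a plane on which the induced form vanishes only at $0$.

Let $\psi_q$ be the canonical additive character of $\F_q$.
If $\F_r$ is a subfield, we write $\Tr_{q/r}$ for the relative trace, so that $\psi_q=\psi_r\circ\Tr_{q/r}$.
The type of a form can be read from a Gauss sum.

\begin{lemma}\label{lem:gauss}
For $u\in\F_q^*$, we have $\sum_{x\in\F_q^d}\psi_q(uQ(x))=\epsilon q^{d/2}$.
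\end{lemma}

\begin{proof}
Diagonalize $Q$ as $a_1x_1^2+\cdots+a_dx_d^2$.
The sum is then $\prod_j\big(\eta(ua_j)G\big)$, where $G$ is the quadratic Gauss sum.
Now use $G^2=\eta(-1)q$ and the fact that $d$ is even.
\end{proof}

\subsection{Spheres and Kloosterman sums}

For $a\in\F_q$, the {\it Kloosterman sum} is
\[
K_q(a)=\sum_{u\in\F_q^*}\psi_q(u+a/u).
\]
It is real, $K_q(0)=-1$, and Weil's bound \cite[Theorem 5.45]{LN} gives $|K_q(a)|\leq2\sqrt q$.

For $t\in\F_q^*$ and $z\in\F_q^d$, put
\[
\sigma_t(z)=\sum_{\substack{x\in\F_q^d\\ Q(x)=t}}\psi_q(2B(x,z)).
\]
These numbers are the eigenvalues of $\Gamma(Q,t)$, and they have the following well-known evaluation \cite{MMST,BST}.

\begin{lemma}\label{lem:sphere}
Let $\delta_0$ be the indicator function of the zero vector.  Then
\[
\sigma_t(z)=q^{d-1}\delta_0(z)+\epsilon q^{(d-2)/2}K_q(tQ(z)).
\]
\end{lemma}

\begin{proof}
By orthogonality of characters,
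\[
\sigma_t(z)=\frac1q\sum_{u\in\F_q}\psi_q(-ut)\sum_{x\in\F_q^d}\psi_q\big(uQ(x)+2B(x,z)\big).
\]
The term $u=0$ contributes $q^{d-1}\delta_0(z)$.
For $u\neq0$, we have
\[
uQ(x)+2B(x,z)=uQ(x+z/u)-Q(z)/u,
\]
so Lemma \ref{lem:gauss} makes the inner sum $\epsilon q^{d/2}\psi_q(-Q(z)/u)$.
Substituting $v=-ut$ gives the Kloosterman sum.
\end{proof}

\section{The threshold exponent}\label{sec:threshold}

This section proves Theorem \ref{thm:sharp}.
We first give the upper bound, and then show that slabs attain it up to a factor of two.

\subsection{The upper bound}

The next proposition is the argument of Iosevich and Rudnev \cite{IR}.
We include it to record the constant and to cover both types.

\begin{proposition}\label{prop:upper}
If $E\subseteq\F_q^d$ misses a distance, then $|E|<2q^{(d+1)/2}$.
\end{proposition}

\begin{proof}
Suppose that $E$ misses $t$, and let $F(z)=\sum_{x\in E}\psi_q(2B(x,z))$.
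By Fourier inversion, the number of pairs $(x,y)\in E^2$ at distance $t$ is $q^{-d}\sum_z\sigma_t(z)|F(z)|^2$, so this sum vanishes.
Lemma \ref{lem:sphere} and Weil's bound give $|\sigma_t(z)|\leq2q^{(d-1)/2}$ for $z\neq0$.
Parseval's identity therefore yields
\[
\sigma_t(0)|E|^2\leq2q^{(d-1)/2}\big(q^d|E|-|E|^2\big).
\]
Since $\sigma_t(0)=q^{d-1}-\epsilon q^{(d-2)/2}$, we have $\sigma_t(0)+2q^{(d-1)/2}>q^{d-1}$.
Hence $q^{d-1}|E|<2q^{(d-1)/2}q^d$.
\end{proof}

\subsection{The distances in a slab}

The construction depends on the fact that every element of $\F_R$ is a square in $\F_{R^2}$.
This is also the reason that subfields are cliques in Paley graphs of square order.
The use of a totally isotropic subspace to raise the dimension follows \cite{HIKR}.

\begin{proposition}\label{prop:slab}
Let $q=R^2$, let $Q$ be elliptic, and let $W=W(U,e)$ be a slab.
Then $|W|=q^{(d+1)/2}$ and
\[
\Delta(W)=\F_q\smallsetminus Q(e)N_R.
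\]
\end{proposition}

\begin{proof}
Choose $f\in U^\perp$ such that $e$ and $f$ give an orthogonal basis of $U^\perp/U$, and write $Q(f)=-\nu Q(e)$.
The form on $U^\perp/U$ has no nontrivial zero, so $\nu$ is a nonsquare of $\F_q$.
Each $x\in U^\perp$ is uniquely $ae+bf+u$ with $a,b\in\F_q$ and $u\in U$, and then
\[
B(x,e)=aQ(e),\qquad Q(x)=Q(e)(a^2-\nu b^2).
\]
Thus $x\in W$ if and only if $a\in\F_R$, which gives $|W|=R\cdot q\cdot q^{d/2-1}=q^{(d+1)/2}$.

Because $W$ is an additive group, $\Delta(W)=Q(W)$.
We must therefore find the $c\in\F_q$ for which
\begin{equation}\label{eq:slab}
a^2-c=\nu b^2
\end{equation}
has a solution with $a\in\F_R$ and $b\in\F_q$.

If $c\in N_R$, then the left side of \eqref{eq:slab} lies in $\F_R^*$, so it is a nonzero square of $\F_q$.
The right side is zero or a nonsquare.
Hence there is no solution.

If $c\in\F_R\smallsetminus N_R$, there is a solution with $b=0$.

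Finally, let $c\notin\F_R$.
An element of $\F_q^*$ is a square exactly when its norm to $\F_R$ is a square in $\F_R$.
The norm of $a^2-c$ is $h(a)$, where $h(X)=(X^2-c)(X^2-c^R)$.
This is a monic squarefree quartic over $\F_R$ with no root in $\F_R$.
The smooth model of the curve $Y^2=h(X)$ has genus $1$ and two rational points at infinity.
If every $h(a)$ were a square in $\F_R$, the curve would have $2R+2$ rational points, which exceeds Hasse's bound of $R+1+2\sqrt R$.
So $a^2-c$ is a nonsquare of $\F_q$ for some $a\in\F_R$, and \eqref{eq:slab} is solvable.
\end{proof}

The two propositions now give our first main result.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $q=R^2$, and choose $\tau\in N_R$ and a maximal totally isotropic subspace $U$.
The form on $U^\perp$ has rank $2$, so some $e\in U^\perp$ has $Q(e)=t/\tau$.
By Proposition \ref{prop:slab}, the slab $W(U,e)$ has $q^{(d+1)/2}$ points and misses $t$.
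Together with Proposition \ref{prop:upper}, this gives the bounds on $\alpha(Q)$.

The $q^{(d-1)/2}$ additive cosets of the slab are independent sets that partition the vertices of $\Gamma(Q,t)$.
Conversely, each class of a proper coloring has fewer than $2q^{(d+1)/2}$ vertices.
This gives the bounds on the chromatic number.

Proposition \ref{prop:upper} holds for all odd $q$ and both types, and the construction works for infinitely many $q$.
Hence $\gamma(d)=(d+1)/2$.
\end{proof}

\section{Subspaces that miss a distance}\label{sec:subspaces}

This section proves Theorem \ref{thm:rigid}.
We write $q=r^m$ and set
\[
\beta=3\cdot2^m r^{-1/2}.
\]
In Section \ref{sec:average} we show that Kloosterman sums have a positive bias on the subfield of index $2$ and cancel elsewhere.
In Section \ref{sec:count} we use this to count the vectors of a given length in a subspace.
In Section \ref{sec:extremal} we identify the extremal subspaces.

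\subsection{Averages of Kloosterman sums}\label{sec:average}

Let $p$ be the characteristic.
We need the following properties of the Kloosterman sheaf $\calK$, due to Deligne and Katz \cite[Theorem 4.1.1, Section 10.4, Theorem 11.1]{KatzGKM}.
\begin{enumerate}
\item[(K1)] The sheaf $\calK$ is lisse of rank $2$ on $\Gm$ over $\F_p$.
For a power $k$ of $p$ and $a\in\F_k^*$, its Frobenius eigenvalues at $a$ have the form $\sqrt k\exp(\pm i\theta)$ with $\theta$ real, and their sum is $-K_k(a)$.
\item[(K2)] Its geometric monodromy group is $\mathrm{SL}_2$.
\item[(K3)] It is tame at $0$.
On its pullback by $s\mapsto s^2$, wild inertia at $\infty$ acts through the two Artin--Schreier characters attached to $2s$ and $-2s$.
\end{enumerate}
We also use the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{KatzESDE} in the following form.
Suppose that $n$ lisse sheaves of rank $2$ on a curve each have geometric monodromy group $\mathrm{SL}_2$, and that no two are geometrically isomorphic up to a twist of rank $1$.
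Then their direct sum has geometric monodromy group $(\mathrm{SL}_2)^n$.

For $a\in\F_q$, define
\[
M(a)=\frac1{(r-1)\sqrt q}\sum_{s\in\F_r^*}K_q(as^2).
\]
Let $b(a)=1$ if $a\neq0$ and $[\F_q:\F_r(a)]=2$, and let $b(a)=0$ otherwise.

\begin{lemma}\label{lem:average}
For every $a\in\F_q$, we have $|M(a)-b(a)|\leq\beta$.
\end{lemma}

\begin{proof}
Since $|M(0)|=q^{-1/2}\leq\beta$, we may assume $a\neq0$.
Let $n=[\F_r(a):\F_r]$ and $\ell=m/n$.
For $s\in\F_r^*$, let $r^{n/2}\exp(\pm i\theta_s)$ be the Frobenius eigenvalues of $\calK$ at the point $as^2$ of $\F_{r^n}^*$.
Their $\ell$th powers are the eigenvalues over $\F_q$.
Write $P_j(\theta)=\sin((j+1)\theta)/\sin\theta$, so that $P_{-1}=0$, $P_0=1$, and $P_j$ is the character of $\Sym^j$.
Then
\begin{equation}\label{eq:cheb}
\frac{K_q(as^2)}{\sqrt q}=-2\cos(\ell\theta_s)=P_{\ell-2}(\theta_s)-P_\ell(\theta_s).
\end{equation}
We claim that
\begin{equation}\label{eq:cancel}
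\Big|\sum_{s\in\F_r^*}P_j(\theta_s)\Big|\leq(j+1)^n\sqrt r\qquad\text{for $j\geq1$.}
\end{equation}

Let $a_1=a,a_2,\ldots,a_n$ be the distinct conjugates of $a$ over $\F_r$, and let $\calG_h$ be the pullback of $\calK$ by $s\mapsto a_hs^2$.
Each $\calG_h$ has geometric monodromy group $\mathrm{SL}_2$, by (K2) and the connectedness of $\mathrm{SL}_2$.
Suppose that $\calG_h\cong\calG_{h'}\otimes\calL$ geometrically, with $\calL$ of rank $1$.
Taking determinants shows that $\calL^{\otimes2}$ is geometrically trivial, so $\calL$ is tame because $p$ is odd.
By (K3), wild inertia at $\infty$ acts on $\calG_h$ through the characters attached to $\pm2\sqrt{a_h}\,s$.
Hence $a_h=a_{h'}$, and so $h=h'$.
The criterion above now shows that $\calG_1\oplus\cdots\oplus\calG_n$ has geometric monodromy group $(\mathrm{SL}_2)^n$.

The fundamental group of $\Gm$ over $\F_{r^n}$ is a normal subgroup of that over $\F_r$, with cyclic quotient of order $n$.
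Let $\calT$ be the tensor induction of $\Sym^j\calG_1$ to the larger group.
It is a lisse sheaf on $\Gm$ over $\F_r$, pure of weight $jn$, and geometrically
\[
\calT\cong\Sym^j\calG_1\otimes\cdots\otimes\Sym^j\calG_n.
\]
The Frobenius element at $s\in\F_r^*$ permutes these factors cyclically.
Its trace on $\calT$ is therefore the trace of its $n$th power on the first factor, namely $r^{jn/2}P_j(\theta_s)$.

The sheaf $\calT$ is geometrically irreducible of rank $(j+1)^n>1$, so its compactly supported cohomology vanishes outside degree $1$.
By (K3), it is tame at $0$ and its breaks at $\infty$ are at most $1$.
The Grothendieck--Ogg--Shafarevich formula thus gives $\dim H^1_c\leq(j+1)^n$.
By Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{Deligne}, the Frobenius eigenvalues on $H^1_c$ have absolute value at most $r^{(jn+1)/2}$.
The trace formula now proves \eqref{eq:cancel}.

For $1\leq j\leq\ell$, we have $(j+1)^n\leq2^{\ell n}=2^m$.
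The constant function $P_0$ occurs in \eqref{eq:cheb} exactly when $\ell=2$, that is, when $b(a)=1$.
Averaging \eqref{eq:cheb} over $s$ therefore gives
\[
|M(a)-b(a)|\leq\frac{2^{m+1}\sqrt r}{r-1}\leq\beta,
\]
where the last step uses $r\geq3$.
\end{proof}

\subsection{Counting in the dual subspace}\label{sec:count}

For an $\F_r$-subspace $W$ of $\F_q^d$, its {\it dual} is
\[
Z=\{z\in\F_q^d:\Tr_{q/r}B(x,z)=0\text{ for all }x\in W\}.
\]
This is an $\F_r$-subspace with $|Z|=q^d/|W|$, and its dual is $W$.
The next lemma shows where the type of $Q$ matters.

\begin{lemma}\label{lem:dual}
Suppose that the $\F_r$-subspace $W$ misses $t$.
Let $Z$ be its dual, and let $N$ be the number of $z\in Z$ with $b(tQ(z))=1$.
Then
\[
\big|q^{(d-1)/2}+\epsilon N\big|\leq\beta|Z|.
\]
\end{lemma}

\begin{proof}
The sum $\sum_{z\in Z}\psi_q(2B(x,z))$ is $|Z|$ for $x\in W$ and is $0$ otherwise.
No $x\in W$ has $Q(x)=t$, so Lemma \ref{lem:sphere} gives
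\[
0=\sum_{z\in Z}\sigma_t(z)=q^{d-1}+\epsilon q^{(d-2)/2}\sum_{z\in Z}K_q(tQ(z)).
\]
Each $s\in\F_r^*$ permutes $Z$, and $Q(sz)=s^2Q(z)$.
Averaging over $s$ turns the last sum into $\sqrt q\sum_{z\in Z}M(tQ(z))$.
Hence
\[
q^{(d-1)/2}+\epsilon\sum_{z\in Z}M(tQ(z))=0.
\]
Now apply Lemma \ref{lem:average} to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(i)]
If $m$ is odd, then $N=0$.
If $Q$ is hyperbolic, then $\epsilon=1$.
In both cases $\epsilon N\geq0$, so Lemma \ref{lem:dual} gives $q^{(d-1)/2}\leq\beta|Z|$.
Thus $|W|=q^d/|Z|\leq\beta q^{(d+1)/2}$.
\end{proof}

\subsection{The extremal subspaces are slabs}\label{sec:extremal}

When $W$ reaches the threshold, Lemma \ref{lem:dual} forces most values of $tQ$ on the dual into the subfield of index $2$.
We show that this determines the shape of $W$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}(ii)]
The hypothesis on $r$ gives $\beta\leq1/3$.
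By part (i), $m$ is even and $Q$ is elliptic.
Write $q=R^2$, so that $\F_r\subseteq\F_R$.
Let $W$ miss $t$, and define $Z$ and $N$ as in Lemma \ref{lem:dual}.
We have $|Z|\leq q^{(d-1)/2}=R^{d-1}$, so that lemma gives
\[
\tfrac23R^{d-1}\leq N\leq|Z|\leq R^{d-1}.
\]
Both $|Z|$ and $R^{d-1}$ are powers of $r$, and hence they are equal.
In particular, $tQ(z)\in\F_R$ for at least two thirds of the vectors $z\in Z$.

Choose $\omega\in\F_q^*$ with $\Tr_{q/R}(\omega)=0$.
Then $\omega^2\in\F_R$, and the kernel of $\Tr_{q/R}$ is $\omega\F_R$.
Define
\[
T=(t/\omega)Z,\qquad \phi(x)=\Tr_{q/R}\big(\omega Q(x)/t\big).
\]
The map $\phi$ is a nondegenerate quadratic form in $2d$ variables over $\F_R$, and $\phi(x)=0$ if and only if $Q(x)\in t\F_R$.
Lemma \ref{lem:gauss} for $Q$ gives
\[
\sum_x\psi_R(\phi(x))=\sum_x\psi_q(\omega Q(x)/t)=-R^d.
\]
The same lemma over $\F_R$ then shows that $\phi$ is elliptic.

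We next show that $T$ is totally isotropic for $\phi$.
If $tQ(z)\in\F_R$, then $Q((t/\omega)z)=(t/\omega^2)\,tQ(z)\in t\F_R$.
So $\phi$ vanishes on at least two thirds of $T$.
For any $\F_r$-linear map $\mu\colon\F_R\to\F_r$, the composite $\mu\circ\phi$ is a quadratic form over $\F_r$ on $T$.
A nonzero polynomial of degree $2$ vanishes on a proportion at most $2/r<2/3$ of the points, so $\mu\circ\phi$ is zero on $T$.
As $\mu$ was arbitrary, $\phi$ is zero on $T$.

By polarization, $\phi$ also vanishes on the $\F_R$-span of $T$.
That span has dimension at most $d-1$, because $\phi$ is elliptic.
Since $|T|=R^{d-1}$, the set $T$ is itself an $\F_R$-subspace of dimension $d-1$, and so is $Z$.
We may therefore replace $\Tr_{q/r}$ by $\Tr_{q/R}$ in the description of $W$ as the dual of $Z$.
This yields
\begin{equation}\label{eq:W}
W=\{x\in\F_q^d:B(x,y)\in t\F_R\text{ for all }y\in T\}.
\end{equation}
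We have $Q(T)\subseteq t\F_R$, so polarization and \eqref{eq:W} give $T\subseteq W$.

It follows that $t^{-1}Q$ is a quadratic form over $\F_R$ on $T$ that does not represent $1$.
Its rank is thus at most $1$, and its radical $U$ has dimension at least $d-2$ over $\F_R$.
The $\F_q$-span of $U$ is totally isotropic for $Q$, so it has dimension at most $d/2-1$ over $\F_q$, that is, at most $d-2$ over $\F_R$.
Consequently $U$ is a maximal totally isotropic $\F_q$-subspace, and
\[
T=U\oplus\F_Re\qquad\text{for some $e\in U^\perp$ with $Q(e)\in t\F_R^*$.}
\]

For any $x$, the set $\{B(x,u):u\in U\}$ is either $\{0\}$ or $\F_q$.
It is contained in $t\F_R$ exactly when $x\in U^\perp$.
So \eqref{eq:W} becomes
\[
W=\{x\in U^\perp:B(x,e)\in Q(e)\F_R\}=W(U,e).\qedhere
\]
\end{proof}

\end{document}
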